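# The hypocoercivity index of an unbounded generator and the short-time decay of contraction semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achleitner, Arnold, Mehrmann and Nigsch proved that a bounded accretive operator $C$ of hypocoercivity index $m$ satisfies $\|e^{-tC}\|=1-ct^{2m+1}+o(t^{2m+1})$. We define an index for every m-accretive operator and prove that it determines the short-time decay exponent, with no structural assumption. We also extend the formula for $c$ to a class of unbounded generators that contains all bounded ones. This gives the exact leading term for Langevin dynamics of every order with non-quadratic potentials, and for the Lorentz equation with a variable cross-section.

## 1. Introduction and results

Let $C$ be m-accretive on a complex Hilbert space $H\neq\{0\}$, so that $P(t)=e^{-tC}$ is a contraction semigroup. On $D(C)$ put
$$q(x,y)=\tfrac12\big(\langle Cx,y\rangle+\langle x,Cy\rangle\big),\qquad q(x)=q(x,x)\ge0 .$$
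We also write
$$E_t(x)=\tfrac12\big(\|x\|^2-\|P(t)x\|^2\big),\qquad \delta(t)=\inf_{\|x\|=1}E_t(x),\qquad \beta_m=\frac1{(2m+1)!\binom{2m}{m}} .$$
Then $\delta(t)=O(t)$ and $1-\|P(t)\|=\delta(t)+O(\delta(t)^2)$. The letter $K$ denotes constants that may change from line to line, and $\inf\emptyset=\infty$.

### Known results

For bounded $C$, the hypocoercivity index $m_{HC}$ is the least $m$ for which $\sum_{j\le m}q(C^jx)$ is coercive. Theorem 4.1 of [1], which extends the matrix case [2], states that for $m=m_{HC}$
$$\|P(t)\|=1-\beta_m\kappa_mt^{2m+1}+o(t^{2m+1}),\tag{1}$$
where
$$\kappa_m=\lim_{\varepsilon\to0}\ \inf\{q(C^mx):\|x\|=1,\ q(C^jx)\le\varepsilon\text{ for }j<m\}.$$
Conversely, an expansion $1-ct^a+o(t^a)$ with $a,c>0$ forces $a=2m_{HC}+1$. A shorter proof is given in [3].

For unbounded generators the following is known.

* For direct sums $\bigoplus_\eta(R-\eta J)$ with bounded $R,J$, two-sided bounds of order $t^{2m+1}$ are proved in [4] for $m=1$ and in [5] for all $m$.
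* Roschkowski and Gernandt [6] allow unbounded $R,J$ and transfer an expansion, including its constant, from the base mode to the direct sum. They also show that changing the dissipative part by a bounded factor changes $E_t$ by at most that factor. They apply this to BGK models on the torus.
* The norm has been computed in explicitly solvable models [7], and reduced to a matrix problem for linear drifts [8]. For other Langevin-type diffusions, regularisation estimates give bounds without the sharp constant [9, 10].

To my knowledge, no characterisation of the exponent was known for general unbounded generators, and neither were the constants in Theorem C for general potentials and cross-sections.

### The exponent, for every generator

The definition of $m_{HC}$ cannot be copied. For $C=\operatorname{diag}(in+n^{-2})$ on $\ell^2$ one has $q(Cx)\ge\|x\|^2$, yet $\|P(t)\|=1$ for all $t$. Instead, we test the Kalman form on quasimodes of width $r$ at every frequency $\omega$.

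For $k\ge1$, $r>0$ and $\omega\in\mathbb R$ put $C_\omega=C-i\omega$ and
$$Q_{k,r,\omega}(x)=\sum_{j=0}^{k-1}r^{-2j}q(C_\omega^jx),$$
$$h_k(r)=\inf\big\{Q_{k,r,\omega}(x):\ \omega\in\mathbb R,\ x\in D(C^k),\ \|x\|=1,\ \|C_\omega^kx\|\le r^k\big\}.$$
Define
$$\operatorname{ind}(C)=\inf\Big\{\nu\ge0:\ \liminf_{r\to\infty}r^{2\nu}h_k(r)>0\text{ for some }k\Big\}\in[0,\infty].$$

**Theorem A.** *Let $C$ be any m-accretive operator.*

*(a) For $k\ge1$, $t>0$ and $0<r\le1/t$,*
$$\tfrac18\min\big\{1,\ k^{-1/2}\,t\,h_k(2\pi k/t)\big\}\ \le\ \delta(t)\ \le\ 5t\,h_k(r)+2(tr)^{2k}.$$

*(b) With $\log0=-\infty$,*
$$\limsup_{t\to0}\frac{\log(1-\|P(t)\|)}{\log t}=2\operatorname{ind}(C)+1 .$$

*(c) Let $g(t)^{1/2}$ be the infimum, over $k\ge1$, $\omega\in\mathbb R$ and unit vectors $x\in D(C^k)$, of*
$$\Big(\sum_{j,l=0}^{k-1}\frac{(-1)^{j+l}t^{j+l+1}}{j!\,l!\,(j+l+1)}\,q(C_\omega^jx,C_\omega^lx)\Big)^{1/2}+\frac{t^k}{k!}\|C_\omega^kx\| .$$
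*Then $\delta(t)\le g(t)$ and $\|P(10t)\|^2g(t)\le\delta(10t)$. In particular, $1-\|P(t)\|\asymp t^a$ as $t\to0$ if and only if $g(t)\asymp t^a$.*

For bounded $C$ we will see that $\operatorname{ind}(C)=m_{HC}$. For unbounded $C$ every positive real value occurs (Section 7).

### The sharp constant

For $\lambda>0$ let $F_\lambda=C(\lambda+C)^{-1}$. Call a bounded sequence $(x_n)$ *tight* if
$$\inf_{\lambda>0}\limsup_n\|F_\lambda x_n\|=0 .$$
Precompact sequences and sequences bounded in $D(C)$ are tight.

Let $m\in\mathbb N_0$. An *$m$-sequence* is a sequence of unit vectors $x_n\in D(C^{m+1})$ with $q(C^jx_n)\to0$ for all $j<m$.

* Let $\kappa_m^-$ be the infimum of $\liminf_nq(C^mx_n)$ over tight $m$-sequences.
* Let $\kappa_m^+$ be the same infimum over $m$-sequences bounded in $D(C^{m+1})$.

Thus $\kappa_m^-\le\kappa_m^+$. Call $C$ *$m$-tight* if $(P(t_n)x_n)$ is tight whenever $t_n\to0^+$, $\|x_n\|=1$ and $E_{t_n}(x_n)=O(t_n^{2m+1})$.

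**Theorem B.** *(a) Every m-accretive $C$ satisfies*
$$\limsup_{t\to0}t^{-2m-1}(1-\|P(t)\|)\le\beta_m\kappa_m^+ .$$

*(b) If $C$ is $m$-tight, then*
$$\liminf_{t\to0}t^{-2m-1}(1-\|P(t)\|)\ge\beta_m\kappa_m^- .$$
*If also $\kappa_m^-=\kappa_m^+<\infty$, then (1) holds with this common value.*

*(c) $C$ is $m$-tight if, for some $k$ and every $\varepsilon>0$, there are $\lambda,r_0>0$ such that*
$$\|F_\lambda z\|^2\le\varepsilon\big(\|z\|^2+r^{-2k}\|C_\omega^kz\|^2+r^{2m}Q_{k,r,\omega}(z)\big)$$
*for all $r\ge r_0$, $\omega\in\mathbb R$ and $z\in D(C^k)$.*

If $C$ is bounded, all bounded sequences are tight and $\kappa_m^\pm=\kappa_m$. This number lies in $(0,\infty)$ for $m=m_{HC}$, and it vanishes for every $m$ if no finite index exists. So Theorem B contains (1) and its converse, and Theorem A(b) gives $\operatorname{ind}(C)=m_{HC}$.

Section 7 shows that neither $m$-tightness nor the equality $\kappa_m^-=\kappa_m^+$ can be dropped.

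### Kinetic equations

Let $m\ge1$, $\gamma>0$, and let $V\in C^\infty(\mathbb R^d)$ with $e^{-V}$ integrable. For $y=(y_0,\dots,y_m)\in(\mathbb R^d)^{m+1}$ put $\mathcal E(y)=V(y_0)+\frac12\sum_{j\ge1}|y_j|^2$. Let $\mu$ be the probability measure proportional to $e^{-\mathcal E}$. On the mean-zero functions in $L^2(\mu)$ consider the diffusion semigroup with
$$C=\gamma(-\Delta_m+y_m\cdot\nabla_m)+\sum_{j=1}^m\big(y_j\cdot\nabla_{j-1}-\nabla_{j-1}\mathcal E\cdot\nabla_j\big).\tag{2}$$
For $m=1$ this is the kinetic Fokker–Planck operator. Let $\lambda_V$ be the spectral gap of $-\Delta+\nabla V\cdot\nabla$ in $L^2(e^{-V})$.

**Theorem C.** *(a) If $m=1$, $\nabla^2V$ is bounded below and $\lambda_V>0$, then*
$$\|P(t)\|=1-\frac{\gamma\lambda_V}{12}\,t^3+O(t^4).$$

*(b) Let $m\ge1$. If all derivatives of $V$ of order at least two are bounded and $|\nabla V|\to\infty$ at infinity, then*
$$\|P(t)\|=1-\beta_m\gamma\lambda_V\,t^{2m+1}+o(t^{2m+1}).$$

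*(c) Let $\Pi$ be the velocity average on $\mathbb T^d\times\mathbb S^{d-1}$, and let $\sigma(y)$ be measurable, bounded, and bounded below by a positive constant. On mean-zero $L^2$ functions, the Lorentz operator $C=v\cdot\nabla_y+\sigma(y)(1-\Pi)$ satisfies*
$$\|P(t)\|=1-\frac{\lambda_\sigma}{12d}\,t^3+o(t^3),$$
*where $\lambda_\sigma$ is the first nonzero eigenvalue of $-\operatorname{div}(\sigma\nabla)$.*

Parts (a) and (c) are cases of an abstract result, Theorem D in Section 5.

## 2. Three lemmas

Write $q(x)=\|Bx\|^2$, where $B$ maps $D(C)$ into the Hilbert completion of $D(C)/\{q=0\}$. The map $B$ is bounded for the graph norm, and
$$E_t(x)=\int_0^t\|BP(s)x\|^2ds\qquad(x\in D(C)).$$
Replacing $C$ by $C_\omega$ changes neither $q$ nor $E_t$. We use that $D(C^\infty)$ is dense in every $D(C^k)$.

Accretivity gives $\|F_\lambda\|\le1$ and $\|F_\lambda x\|\le\|Cx\|/\lambda$. Since $C(x-F_\lambda x)=\lambda F_\lambda x$, we also have
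$$\|P(s)x-x\|\le(2+\lambda s)\|F_\lambda x\|.\tag{3}$$

**Lemma 1.** *For $k\ge1$ and $x\in D(C^k)$,*
$$\Big\|BP(s)x-\sum_{j<k}\frac{(-s)^j}{j!}BC^jx\Big\|_{L^2(0,t)}\le\frac{t^k}{k!}\|C^kx\| .$$

*Proof.* By density, take $x\in D(C^\infty)$. Put $f(s)=BP(s)x$. The Taylor remainder is the convolution of $f^{(k)}$ with $s^{k-1}/(k-1)!$. Moreover $\|f^{(k)}\|^2_{L^2(0,t)}=E_t(C^kx)\le\|C^kx\|^2$. Apply Young's inequality. ∎

The next lemma turns a trajectory into quasimodes. Cutting off in time and applying Plancherel's theorem is the device behind the Hautus test of Burq–Zworski [11] and Miller [12]. We need it to higher order, because $h_1(r)=0$ for large $r$ even when $C$ is a non-coercive matrix.

**Lemma 2.** *Let $k\ge1$, $t>0$ and $r=2\pi k/t$. Let $F$ be a bounded operator commuting with the semigroup. Suppose that $\alpha_0,\alpha_1,\alpha_2\ge0$ and*
$$\|Fz\|^2\le\alpha_0\|z\|^2+\alpha_1r^{-2k}\|C_\omega^kz\|^2+\alpha_2Q_{k,r,\omega}(z)$$
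*for all $\omega\in\mathbb R$ and $z\in D(C^k)$. Then every unit vector $x$ satisfies*
$$\|FP(t)x\|^2\le\alpha_0+4^{-k}\alpha_1+3\sqrt k\,\alpha_2\,E_t(x)/t .$$

*Proof.* We may take $x\in D(C^\infty)$. Put $u(s)=P(s)x$ and $\chi(s)=\sin^k(\pi s/t)$.

The function $\chi$ is a combination of exponentials that are orthogonal on $[0,t]$ and have frequencies of modulus at most $r/2$. The moduli of the coefficients sum to $1$. Hence, with integrals over $[0,t]$,
$$|\chi^{(j)}|\le(r/2)^j,\qquad \int|\chi^{(k)}|^2\le(r/2)^{2k}\int\chi^2,\qquad \int\chi^2=\frac t{4^k}\binom{2k}k\ge\frac t{2\sqrt k}.$$

Let $z_\omega=\int_0^t\chi(s)e^{i\omega s}u(s)\,ds$. We have $\partial_s(e^{i\omega s}u)=-C_\omega e^{i\omega s}u$, and $\chi$ vanishes to order $k$ at both endpoints. Integration by parts therefore gives
$$C_\omega^jz_\omega=\int_0^t\chi^{(j)}(s)e^{i\omega s}u(s)\,ds\qquad(j\le k).$$

Write $\mathbf M[\,\cdot\,]=(2\pi\int\chi^2)^{-1}\int_{\mathbb R}\cdot\,d\omega$. Both $\|u(s)\|$ and $\|Fu(s)\|$ are nonincreasing, so Plancherel's theorem yields
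$$\mathbf M\|Fz_\omega\|^2\ge\|Fu(t)\|^2,\qquad \mathbf M\|z_\omega\|^2\le1,\qquad \mathbf M\|C_\omega^kz_\omega\|^2\le(\pi k/t)^{2k}.\tag{4}$$
Applied to $\chi^{(j)}Bu$, it yields
$$\mathbf M\,Q_{k,r,\omega}(z_\omega)\le\frac{2\sqrt k}t\sum_{j<k}4^{-j}E_t(x)\le\frac{3\sqrt k}{t}E_t(x).$$
Insert $z=z_\omega$ in the hypothesis and apply $\mathbf M$. ∎

The sharp constant comes from a different window,
$$\psi(s)=\frac{(2m+1)!}{(m!)^2}\,s^m(1-s)^m\qquad(0\le s\le1).$$
It satisfies $\int_0^1\psi=1$ and $\psi^{(2m)}=(-1)^m/\beta_m$. Integrating by parts $m$ times gives
$$\|\psi^{(m)}\|_{L^2(0,1)}^2=1/\beta_m .\tag{5}$$

**Lemma 3.** *For $x\in D(C^\infty)$, the average $\bar x=\int_0^1\psi(s)P(ts)x\,ds$ satisfies*
$$q(C^j\bar x)\le\|\psi^{(j)}\|^2_{L^2(0,1)}\,t^{-2j-1}E_t(x)\qquad(j\le m).$$

*Proof.* Integration by parts gives $C^j\bar x=t^{-j}\int_0^1\psi^{(j)}(s)P(ts)x\,ds$. Apply $B$ and the Cauchy–Schwarz inequality. ∎

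## 3. Proof of Theorem A

**(a)** For the lower bound let $r=2\pi k/t$. We may assume $h_k(r)>0$. Choose any finite $h$ with $0<h\le h_k(r)$. For all $z$ and $\omega$,
$$\|z\|^2\le r^{-2k}\|C_\omega^kz\|^2+h^{-1}Q_{k,r,\omega}(z),$$
because one of the two terms on the right is already at least $\|z\|^2$. Lemma 2 with $F=I$ gives, for unit $x$,
$$1-2E_t(x)\le\frac14+\frac{3\sqrt k}{th}E_t(x).$$
Hence $E_t(x)\ge\min\{3/16,\ th/(8\sqrt k)\}$.

For the upper bound let $tr\le1$, and let $(x,\omega)$ be admissible in the definition of $h_k(r)$. Lemma 1 for $C_\omega$ gives
$$E_t(x)^{1/2}\le\sqrt t\sum_{j<k}\frac{r^{-j}}{j!}\|BC_\omega^jx\|+(tr)^k .$$
Square this and use Cauchy–Schwarz with $\sum_j(j!)^{-2}<5/2$.

**(b)** The left side of the formula is the infimum of those $a$ for which $\delta(t)\ge ct^a$ holds for some $c>0$ and all small $t$. Any such $a$ is at least $1$.

If $\liminf r^{2\nu}h_k(r)>0$, the lower bound in (a) shows that $a=2\nu+1$ has this property.

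Conversely, suppose $\delta(t)\ge ct^a$ for small $t$, and let $2k>a$. For large $r$ define $t$ by $2(tr)^{2k}=\frac c2t^a$. Then $t$ is a constant multiple of $r^{-2k/(2k-a)}$, so $tr\to0$. The upper bound in (a) gives
$$h_k(r)\ge\frac c{10}t^{a-1}=c'\,r^{-2k(a-1)/(2k-a)} .$$
Thus $2\operatorname{ind}(C)\le2k(a-1)/(2k-a)$. Let $k\to\infty$.

**(c)** The double sum is the squared $L^2(0,t)$ norm of the Taylor polynomial in Lemma 1 for $C_\omega$. That lemma therefore gives $\delta(t)\le g(t)$, and also
$$g(t)^{1/2}\|z\|\le E_t(z)^{1/2}+2\frac{t^k}{k!}\|C_\omega^kz\|\qquad(z\in D(C^k)).$$

Take a unit vector $x\in D(C^\infty)$ and form $z_\omega$ as in Lemma 2, with $9t$ in place of $t$. The form $E_t$ is bounded and nonnegative, and $E_t(P(s)x)\le E_{10t}(x)$ for $s\le9t$. So Plancherel's theorem gives $\mathbf M E_t(z_\omega)\le E_{10t}(x)$. By (4) and Minkowski's inequality,
$$g(t)^{1/2}\|P(10t)x\|\le E_{10t}(x)^{1/2}+2\frac{(\pi k/9)^k}{k!}.$$
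The last term tends to $0$ as $k\to\infty$, because $\pi e<9$. Now choose $x$ so that $\|P(10t)x\|$ approaches $\|P(10t)\|$. ∎

## 4. Proof of Theorem B

**(a)** We use a polynomial corrector, as in [1, 2]. Write
$$p(s)=(-1)^m\beta_m\psi^{(m)}(s)=\sum_{l=0}^mb_l\frac{s^{m-l}}{(m-l)!}.$$
Then $b_0=1$, and $\int_0^1p^2=\beta_m$ by (5).

Let $(x_n)$ be an $m$-sequence bounded in $D(C^{m+1})$. For $t\le1$ put $x_{n,t}=\sum_lb_l(-tC)^lx_n$. Then $\|x_{n,t}\|\ge1-Kt$, uniformly in $n$.

Apply Lemma 1 to each $C^lx_n$ with $k=m+1-l$. The terms containing $BC^mx_n$ add up to $t^mp(s/t)B(-C)^mx_n$. Therefore
$$(1-Kt)\,\delta(t)^{1/2}\le E_t(x_{n,t})^{1/2}\le\big(\beta_mt^{2m+1}q(C^mx_n)\big)^{1/2}+K\sum_{j<m}\|BC^jx_n\|+Kt^{m+1}.$$
Take the lower limit in $n$, divide by $t^{m+1/2}$, and let $t\to0$. Finally take the infimum over the sequences.

**(b)** Suppose that $L=\liminf_{t\to0}t^{-2m-1}\delta(t)$ is finite. Choose $t_n\to0$ and unit vectors $x_n\in D(C^\infty)$ with $t_n^{-2m-1}E_{t_n}(x_n)\to L$. Let $\bar x_n$ be the averages from Lemma 3.

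For each $\theta\in(0,1]$ we have $E_{\theta t_n}(x_n)\le E_{t_n}(x_n)$, so $(P(\theta t_n)x_n)$ is tight. By (3),
$$\sup_{\theta\le s\le1}\|P(st_n)x_n-P(t_n)x_n\|\to0 .$$
Hence $\limsup_n\|\bar x_n-P(t_n)x_n\|\le2\int_0^\theta\psi$. Since $\theta$ is arbitrary, $\bar x_n-P(t_n)x_n\to0$. Thus $(\bar x_n)$ is tight and $\|\bar x_n\|\to1$.

Lemma 3 and (5) give
$$q(C^j\bar x_n)=O(t_n^{2m-2j})\quad(j<m),\qquad \limsup_nq(C^m\bar x_n)\le L/\beta_m .$$
After normalisation, $(\bar x_n)$ is a tight $m$-sequence. So $\kappa_m^-\le L/\beta_m$.

**(c)** For small $t$ and unit $x$, Lemma 2 with $F=F_\lambda$ gives
$$\|F_\lambda P(t)x\|^2\le K\varepsilon\big(1+t^{-2m-1}E_t(x)\big),$$
where $K$ depends only on $k$ and $m$. This implies $m$-tightness. ∎

## 5. Kinetic equations of index one

The following hypotheses are modelled on those of Dolbeault, Mouhot and Schmeiser [13]. Let $\Pi$ be the orthogonal projection onto a closed subspace $H_0\ne\{0\}$. Let $\mathcal D\subset H_0\cap D(C^2)\cap D(C^{*2})$ be a dense subspace of $H_0$. Assume:

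* **(K1)** $\|(1-\Pi)x\|^2\le Kq(x)$ for $x\in D(C)$.
* **(K2)** $Ca=-C^*a\perp H_0$ for $a\in\mathcal D$.
* **(K3)** $\Pi C^*C|_{\mathcal D}$ is essentially self-adjoint in $H_0$, and its closure $N$ has $\lambda_1:=\min\operatorname{spec}N>0$.
* **(K4)** $\|C^2a\|+\|C^{*2}a\|\le K\|Na\|$ for $a\in\mathcal D$.

Put $\kappa_*=\inf\{q(Ca):a\in\mathcal D,\ \|a\|=1\}$.

**Theorem D.** *Under (K1)–(K4), $C$ is 1-tight and $0<\kappa_1^-\le\kappa_1^+\le\kappa_*$. Hence $1-\|P(t)\|\asymp t^3$. Moreover:*

*(i) If $(C+C^*)Ca=2\gamma Ca$ on $\mathcal D$ for some $\gamma>0$, then*
$$\|P(t)\|=1-\gamma\lambda_1t^3/12+O(t^4).$$

*(ii) If $N$ has compact resolvent, $q(Ca)\le K\|Ca\|^2$ on $\mathcal D$, and $D(C^*)\cap H_0^\perp$ is dense in $H_0^\perp$, then*
$$\|P(t)\|=1-\kappa_*t^3/12+o(t^3).$$

*Proof.* **Step 1: two relations.** Put $W=N^{-1/2}$. We have $\|Ca\|=\|N^{1/2}a\|$ on $\mathcal D$, which is a core for $N^{1/2}$. Hence $D(N^{1/2})\subset D(C)$, and $U=CW:H_0\to H$ is an isometry with range in $H_0^\perp$. By (K1), $\|U^*x\|\le K\|Bx\|$.

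For $x\in D(C)$ and $a\in\mathcal D$,
$$\langle W\Pi Cx,N^{1/2}a\rangle=-\langle x,Ca\rangle=-\langle U^*x,N^{1/2}a\rangle,$$
$$\langle WU^*Cx,Na\rangle=\langle x,C^*Ca\rangle=\langle\Pi x,Na\rangle-\langle(1-\Pi)x,C^{*2}a\rangle .$$
Both $N^{1/2}\mathcal D$ and $N\mathcal D$ are dense in $H_0$. With (K1) and (K4) we obtain
$$W\Pi Cx=-U^*x,\qquad \|x-WU^*Cx\|\le K\|Bx\| .\tag{6}$$
In particular $\|x\|\le K(\|Bx\|+\|BCx\|)$ on $D(C^2)$, so $\kappa_1^->0$. Constant sequences in $\mathcal D$ show that $\kappa_1^+\le\kappa_*$.

**Step 2: tightness.** Let $z\in D(C^2)$, $\omega\in\mathbb R$ and $0<\lambda\le r$. Put
$$S=r\|Bz\|+\|BC_\omega z\|,\qquad A=r^{-1}\|C_\omega z\|,\qquad\rho=1+|\omega|/r .$$
We have $\|BCz\|\le\rho S$ and $\|F_\lambda W\|\le1/\lambda$. So (6) gives
$$\|F_\lambda z\|\le K\rho S/\lambda .\tag{7}$$

If $|\omega|\ge r$, rewrite (6) as
$$\Pi z=WU^*C_\omega z+i\omega WU^*z+O(S/r),\qquad i\omega W\Pi z=-U^*z-W\Pi C_\omega z .$$
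Use the first relation on the spectral subspace $\{|\omega|W\le1\}$ and the second on its complement. Together with (K1), this gives
$$\|z\|\le K(S/r+A/\rho).\tag{8}$$

For $|\omega|\le r$ use (7), and otherwise use the smaller of the bounds (7) and (8). In both cases $\|F_\lambda z\|^2\le K(S^2/\lambda^2+AS/\lambda)$.

We have $S^2\le2r^2Q_{2,r,\omega}(z)$. The Landau–Kolmogorov inequality for contraction semigroups gives $\|C_\omega z\|^2\le4\|z\|\,\|C_\omega^2z\|$. Hence, for $0<\varepsilon\le1$,
$$\|F_\lambda z\|^2\le K\varepsilon\big(\|z\|^2+r^{-4}\|C_\omega^2z\|^2\big)+K\varepsilon^{-1}\lambda^{-2}r^2Q_{2,r,\omega}(z).$$
This verifies the criterion in Theorem B(c). Applying Lemma 2 and optimising in $\varepsilon$ also gives
$$\|F_\lambda P(s)x\|^2\le K\lambda^{-1}\big(s^{-3}E_s(x)\big)^{1/2}\qquad(\|x\|=1,\ \lambda s\le1).\tag{9}$$
If the optimal $\varepsilon$ exceeds $1$, then (9) follows from $\|F_\lambda\|\le1$.

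**Step 3: proof of (i).** Here $q(w,Ca)=\gamma\langle w,Ca\rangle$ for $w\in D(C)$ and $a\in\mathcal D$. Since $C\mathcal D$ is dense in the range of $U$, Cauchy–Schwarz for $q$ gives
$$q(w)\ge\gamma\|U^*w\|^2\ge\gamma\lambda_1\|WU^*w\|^2 .$$

We know that $\delta(t)=O(t^3)$. To bound it from below, it therefore suffices to consider unit vectors $x\in D(C^\infty)$ with $E_t(x)\le Kt^3$. Put $u(s)=P(s)x$. By (3) and (9) with $\lambda=1/t$,
$$\|u(ts)-u(t)\|^2\le Kts^{-3/2}\qquad(0<s\le1).$$
Now $\psi(s)=6s(1-s)$, and the mean $\bar x$ minimises the mean square deviation. Hence
$$\|\bar x\|^2\ge\int_0^1\psi(s)\big(\|u(ts)\|^2-\|u(ts)-u(t)\|^2\big)ds\ge1-Kt .$$
Lemma 3 gives $\|B\bar x\|\le Kt$. Using Lemma 3 again, and then (6),
$$12t^{-3}E_t(x)\ge q(C\bar x)\ge\gamma\lambda_1\|WU^*C\bar x\|^2\ge\gamma\lambda_1(1-Kt).$$

For the reverse inequality choose a unit vector $a\in\mathcal D$ with $\|(N-\lambda_1)a\|\le t\le1$. Then $\|C^2a\|\le K$ and $\|Ca\|^2\le\lambda_1+t$. The vector $x=a+\frac t2Ca$ has norm at least $1$, and
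$$P(s)x=a-(s-t/2)Ca+w(s)\qquad(0\le s\le t).$$
Here $\|w(s)\|\le Kt^2$ by Taylor's formula, and $\|Bw\|_{L^2(0,t)}\le Kt^2$ by Lemma 1. Since $Ba=0$ and $q(w(s),Ca)=\gamma\langle w(s),Ca\rangle=O(t^2)$,
$$\delta(t)\le E_t(x)=\gamma\|Ca\|^2t^3/12+O(t^4)\le\gamma\lambda_1t^3/12+O(t^4).$$

**Step 4: proof of (ii).** By Theorem B it suffices to show that $\kappa_1^-\ge\kappa_*$. Let $(x_n)$ be a 1-sequence with $q(Cx_n)\to\kappa<\infty$.

By (K1), a subsequence of $w_n=(1-\Pi)Cx_n$ converges weakly to some $w$. Since $W$ is compact, (6) gives $x_n\to a_*:=WU^*w$, which is a unit vector in $D(N^{1/2})$. For $\phi\in D(C^*)\cap H_0^\perp$,
$$\langle w,\phi\rangle=\lim\langle x_n,C^*\phi\rangle=\langle Ca_*,\phi\rangle .$$
Thus $w=Ca_*$.

The form $\mathfrak p(a',a)=q(Ca',Ca)$ extends continuously from $\mathcal D$ to $D(N^{1/2})$. Fix $a\in\mathcal D$ and put $b=\frac12(C+C^*)Ca$. Then $b\perp H_0$ by (K2), and $\mathfrak p(a',a)=\langle Ca',b\rangle$. Consequently
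$$q(Cx_n,Ca)=\langle w_n,b\rangle\to\mathfrak p(a_*,a),$$
so $|\mathfrak p(a_*,a)|^2\le\kappa\,\mathfrak p(a,a)$. Letting $a\to a_*$ in $D(N^{1/2})$ gives $\kappa\ge\mathfrak p(a_*,a_*)\ge\kappa_*$. ∎

**Proof of Theorem C(a).** Write $v=y_1$. For smooth $V$, the operator (2) and its formal adjoint are essentially m-accretive on $C_c^\infty$ [14, §5.2]. So $C$ and $C^*$ have their maximal, distributional domains.

Let $\Pi$ be the Gaussian average in $v$, and let $\mathcal D=\{a-\int a\,d\mu:a\in C_c^\infty(\mathbb R^d)\}$. Condition (K1) is the Gaussian Poincaré inequality. We have $Ca=-C^*a=v\cdot\nabla a$. The functions $C^2a$ and $C^{*2}a$ equal
$$-Na+(v\otimes v-I):\nabla^2a\pm\gamma\,v\cdot\nabla a,\qquad N=-\Delta+\nabla V\cdot\nabla .$$
The operator $N$ is essentially self-adjoint on $C_c^\infty$, so (K2) and (K3) hold with $\lambda_1=\lambda_V$. Bochner's identity
$$\|Na\|^2=\|\nabla^2a\|^2+\langle\nabla^2V\,\nabla a,\nabla a\rangle$$
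and the bound $\|\nabla a\|^2\le\lambda_V^{-1}\|Na\|^2$ give (K4). Finally $(C+C^*)Ca=2\gamma Ca$, so Theorem D(i) applies. ∎

**Proof of Theorem C(c).** Let $\mathcal D$ consist of the mean-zero trigonometric polynomials in $y$. Then
$$q(x)=\|\sqrt\sigma(1-\Pi)x\|^2,\qquad Ca=-C^*a=v\cdot\nabla a,\qquad N=-\Delta/d .$$
The functions $C^2a$ and $C^{*2}a$ equal $(v\cdot\nabla)^2a\pm\sigma v\cdot\nabla a$. Smooth functions with zero velocity average lie in $D(C^*)$ and are dense in $H_0^\perp$. So all hypotheses of Theorem D(ii) hold. Since $q(Ca)=\|\sqrt\sigma\nabla a\|^2/d$, we get $\kappa_*=\lambda_\sigma/d$. ∎

## 6. Proof of Theorem C(b)

Integration by parts gives $\int|\nabla\mathcal E|^2|f|^2d\mu\le K\|f\|_{H^1(\mu)}^2$. Since $|\nabla\mathcal E|\to\infty$, Rellich's theorem shows that $H^1(\mu)$ embeds compactly in $L^2(\mu)$.

The diffusion has additive noise, and all derivatives of its drift of order at least one are bounded. Hence $P(t)$ preserves $C_b^\infty$, with bounds locally uniform in $t$, and this space is a core. It follows that $q(x)=\gamma\|\nabla_mx\|^2$ on $D(C)$.

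**Step 1: tightness.** We use a time-weighted functional of the kind introduced by Hérau [9]; see also [10, 15]. From (2),
$$[\nabla_m,C]=\nabla_{m-1}+\gamma\nabla_m,\qquad[\nabla_0,C]=-\nabla^2V\,\nabla_1,$$
$$[\nabla_j,C]=\nabla_{j-1}-\nabla_{j+1}\qquad(0<j<m).$$

For $x\in C_b^\infty$ put $f_j(t)=t^j\nabla_{m-j}P(t)x$ for $0\le j\le m$. Define the matrix $M$ by $(Mf)_j=(j+\frac12)f_j-f_{j+1}$, with $f_{m+1}=0$. For $t\le1$ the commutator relations give, pointwise,
$$t(\partial_t+C)f=(M-\tfrac12)f+O(t|f|).$$

The pair $(M,e_0^T)$ is observable, so $M-\ell e_0^T$ is Hurwitz for some vector $\ell$. Solving the Lyapunov equation for this matrix gives a positive definite matrix $\Sigma$ with
$$2\operatorname{Re}\langle\Sigma M\xi,\xi\rangle\le-|\xi|^2+K|\xi_0|^2\qquad(\xi\in\mathbb C^{m+1}).$$

Put $\Phi(t)=t\langle\Sigma f,f\rangle_{L^2(\mu)}$. Applying accretivity of $C$ to the components of $\Sigma^{1/2}f$ gives
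$$\Phi'\le-(1-Kt)\|f\|^2+K\|f_0\|^2 .$$
Since $\Phi(0)=0$ and $\gamma\|f_0\|^2=q(P(t)x)$, we obtain for small $t$
$$t^{2m+1}\|\nabla P(t)x\|^2\le KE_t(x).$$
By density this holds for every $x$.

Thus $P(t)$ is compact for $t>0$. Moreover, the sequences $(P(t_n)x_n)$ in the definition of $m$-tightness are bounded in $H^1(\mu)$, hence precompact. So $C$ is $m$-tight. By (3) with $s=1/\lambda$ and compactness of $P(s)$, every tight sequence is precompact.

**Step 2: the constant.** Suppose a distribution $f$ depends only on $y_0,\dots,y_j$, with $j<m$. Then so does $Cf-y_{j+1}\cdot\nabla_jf$. Iterating gives
$$\nabla_mC^{m-j}f=\nabla_jf .\tag{10}$$

Let $(x_n)$ be a tight $m$-sequence with $q(C^mx_n)\to\kappa<\infty$. A subsequence converges to a mean-zero unit vector $x$. Passing to the limit in distributions gives
$$\nabla_mC^jx=0\quad(j<m),\qquad\gamma\|\nabla_mC^mx\|^2\le\kappa .$$
By (10), $x$ is successively independent of $y_m,y_{m-1},\dots,y_1$, and then $\nabla_mC^mx=\nabla_0x$. The Poincaré inequality gives $\kappa\ge\gamma\lambda_V$. Hence $\kappa_m^-\ge\gamma\lambda_V$.

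Conversely, let $a(y_0)$ be a mean-zero unit vector that differs from a $C_c^\infty$ function by a constant. For $j\ge1$, $C^ja$ is a polynomial in $y_1,\dots,y_m$ with $C_c^\infty$ coefficients. A cutoff argument shows that $a\in D(C^{m+1})$. We have $q(C^ja)=0$ for $j<m$, and $q(C^ma)=\gamma\|\nabla a\|^2$ by (10). Minimising over $a$ gives $\kappa_m^+\le\gamma\lambda_V$. Theorem B completes the proof. ∎

## 7. The hypotheses cannot be dropped

**Example 1: all exponents occur, and tightness is needed.** For $\nu>0$ let $C=\partial_y+\min(|y|^{2\nu},1)$ on $L^2(\mathbb R)$. Solving along characteristics gives
$$\|P(t)\|=\exp\Big(-\frac{t^{2\nu+1}}{4^\nu(2\nu+1)}\Big)\qquad(t\le2).$$
By Theorem A, $\operatorname{ind}(C)=\nu$. So the restriction to odd exponents in [1] fails for unbounded generators.

Now let $\nu=m\ge1$ be an integer. Unit vectors with $q(x_n)\to0$ concentrate at $y=0$. They cannot form a tight sequence, because $x_n-F_\lambda x_n$ is bounded in $H^1\subset L^\infty$ for each $\lambda$. Thus $\kappa_m^\pm=\infty$, and the inequality in Theorem B(b) fails without $m$-tightness.

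**Example 2: under (K1)–(K4) alone, the limit need not exist.** Let $C=\bigoplus_{n\ge1}C_n$ with
$$C_n=\begin{pmatrix}0&-1&0\\1&1&1/2\\0&1/2&1-i\,n!\end{pmatrix}.$$
Conditions (K1)–(K4) hold with $H_0$ spanned by the first coordinates and $N=I$. So $C$ is 1-tight.

Let $u(s)=e^{-sC_n}x$ with $|x|=1$. The derivatives of $u_2$ and $e^{-in!s}u_3$ are bounded by $2$. Hence $E_t(x)\le t^3$ forces $x=(1+O(t^2),tb,tc)$ up to a phase, with $b$ and $c$ bounded. For any $x$ of this form, uniformly in $n$ and $s\in[0,1]$,
$$u_2(ts)=t(b-s)+O(t^2),\qquad u_3(ts)=tc\,e^{in!ts}+O(t^2).$$
Insert this in $q(u)=|u_2|^2+|u_3|^2+\operatorname{Re}(u_2\bar u_3)$ and minimise over $b$ and $c$. This gives $t^{-3}\delta(t)=\inf_nG(n!\,t)+O(t)$, where
$$G(\tau)=\min_{b\in\mathbb C}\Big(\int_0^1|b-s|^2ds-\frac14\Big|\int_0^1(b-s)e^{-i\tau s}ds\Big|^2\Big).$$

We have $G(\tau)\to\frac1{12}$ as $\tau\to0$ and as $\tau\to\infty$, while $G(2\pi)=\frac1{12}-\frac1{16\pi^2}$. So $t^{-3}\delta(t)$ tends to $\frac1{12}$ along $t=(n!\,(n+1)!)^{-1/2}$, but its upper limit along $t=2\pi/n!$ is at most $G(2\pi)$. No expansion of the form (1) exists, and Theorem B implies $\kappa_1^-<\kappa_1^+$.
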